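\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Order statistics of $1/f^\alpha$ noise]{Limit laws and a rigidity transition in the extreme order statistics of $1/f^{\alpha}$ noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest values of a periodic Gaussian signal with power spectrum $1/f^\alpha$, for every $1<\alpha<5$. We prove that the $k$th of them lies at mean height asymptotic to $c_\alpha k^{(\alpha-1)/2}$ above the minimum, as predicted by Moloney, Ozog\'any and R\'acz. For $\alpha\neq3$ we find the joint limit law of the gaps, which are of order $k^{(\alpha-3)/2}$. When $\alpha<3$ they are independent exponential variables multiplied by a common random factor. This extends the law of Schehr and Majumdar for random walks to signals with no Markov property. When $\alpha>3$ the exponential law breaks down, and the gaps are those of a finite union of arithmetic progressions.
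\end{abstract}
\maketitle

\section{Introduction}

The smallest few values of a large independent sample are approximately Poisson, and their gaps are well understood. Far less is known when the variables are strongly correlated. The best understood models, such as random walks \cite{PT20,SM12}, branching Brownian motion \cite{ABBS} and random matrices \cite{TW94}, each have an exact structure: a Markov property, a branching property or a determinantal formula. Here we treat a basic family of correlated signals which in general has none of these.

We begin from the work of Schehr and Majumdar \cite{SM12} and of Pitman and Tang \cite{PT20,PT21}. For a long random walk, let $W_k$ be the limiting height of the $k$th order statistic above the minimum, and let $D_k:=W_k-W_{k-1}$. If the steps are symmetric Laplace variables of variance one, then
\begin{equation}\label{eq:SM}
\sqrt{k}\,D_k\dto\frac{\varepsilon}{2\chi_3}\quad\text{as }k\to\infty,
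\end{equation}
where $\varepsilon$ is standard exponential and $\chi_3$ is the length of an independent standard Gaussian vector in $\R^3$. The limit density was computed in \cite{SM12}, and the ratio was identified in \cite{PT21}. The latter paper also explains the formula: near its minimum the walk samples two three-dimensional Bessel processes, and the order statistics form a Cox process directed by their local time. Other walks with independent steps are analyzed in \cite{BMS,DMS}.

A random walk has power spectrum $1/f^2$, and it is natural to ask what becomes of this picture for other exponents. Fix $1<\alpha<5$ and put
\[
H:=\frac{\alpha-1}{2}\in(0,2),\qquad \omega(\lambda):=|\lambda|^\alpha g(\lambda),\quad|\lambda|\le\pi,
\]
where $g$ is smooth, even and positive on the interval $[-\pi,\pi]$, with $g(0)=1$. Let $\Lambda_N$ be the set of nonzero multiples of $2\pi/N$ in $(-\pi,\pi]$. The signal $X=(X_t,\,t\in\Z)$ is the centered $N$-periodic Gaussian sequence with
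\begin{equation}\label{eq:model}
\E X_sX_t=\frac1N\sum_{\lambda\in\Lambda_N}\frac{\cos((s-t)\lambda)}{\omega(\lambda)}.
\end{equation}
For $\omega(\lambda)=|2\sin(\lambda/2)|^\alpha$, the case $\alpha=2$ is the bridge of a Gaussian walk, and $\alpha=4$ is the periodic random acceleration process. Let $M_{0,N}<\dots<M_{N-1,N}$ be the values taken in one period, and set
\[
W_{k,N}:=M_{k,N}-M_{0,N},\qquad D_{k,N}:=M_{k,N}-M_{k-1,N}.
\]

Moloney, Ozog\'any and R\'acz \cite{MOR} studied this model with $g\equiv1$. From simulations and a scaling argument they predicted that, for large $N$, the mean of $W_{k,N}$ grows like $k^{(\alpha-1)/2}$ and the mean of $D_{k,N}$ behaves like $k^{(\alpha-3)/2}$. The interval $1<\alpha<5$ is exactly the range in which their exponents vary with $\alpha$. We know of no proof of these predictions, and of no prediction for the limit law of the gaps, when $\alpha\ne2$. The closest rigorous work concerns fractional Brownian motion, which corresponds to $1<\alpha<3$. For $H<1/2$, M\"onch \cite{Monch} constructed the self-similar process seen from its maximum and identified it as a limit of hard-wall laws. Sharp persistence asymptotics are given in \cite{Monch,Sharp}.

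To state our result, let $\tau$ be the location of the minimum and write
\[
x_t:=X_{\tau+t}-X_\tau\quad(t\in\Z),\qquad x^{[k]}(t):=k^{-H}x_{kt}\quad(t\in\R),
\]
with linear interpolation between integers. By the \emph{edge regime} we mean that $k\to\infty$ and $N/k\to\infty$, at arbitrary rates.

\begin{theorem}\label{thm:main}
Let $1<\alpha<5$ and fix $r\ge1$.
\begin{enumerate}[itemsep=3pt]
\item (Limit process) As $N\to\infty$, the vector $(W_{1,N},\dots,W_{r,N})$ converges in distribution, and with all moments, to the first $r$ terms of a sequence $(W_k,\,k\ge1)$.

\item (Scaling limit) In the edge regime $x^{[k]}$ converges in distribution in $C(\R)$ to an $H$-self-similar process $R$, whose law depends only on $\alpha$. Almost surely $R_0=0$, $R_t>0$ for $t\ne0$, and $R_t\to\infty$ as $|t|\to\infty$. Let $V$ be the increasing rearrangement of $R$, that is, the continuous nondecreasing function with
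\[
\Leb\{s\ge0:V(s)\le y\}=\Leb\{t\in\R:R_t\le y\}\quad\text{for all }y.
\]
Then $V'(1)$ exists almost surely, $k^{-H}W_{k,N}\dto V(1)$, and
\begin{equation}\label{eq:mean}
\E W_{k,N}\sim c_\alpha k^{(\alpha-1)/2},\qquad c_\alpha:=\E V(1)\in(0,\infty).
\end{equation}

\item (Cox representation) Let $\alpha<3$. Then $0<V'(1)<\infty$ almost surely, and in the edge regime
\begin{equation}\label{eq:cox}
k^{(3-\alpha)/2}(D_{k+1,N},\dots,D_{k+r,N})\dto V'(1)\,(\varepsilon_1,\dots,\varepsilon_r),
\end{equation}
where the $\varepsilon_i$ are i.i.d.\ standard exponential variables independent of $R$.

\item (Lattice representation) Let $\alpha>3$. Almost surely $R$ is continuously differentiable, the equation $R_t=V(1)$ has finitely many solutions $t_1,\dots,t_J$, and the speeds $v_i:=|R'(t_i)|$ are positive with $\sum_i1/v_i=1/V'(1)$. Given $R$, choose the index $i$ with probability $V'(1)/v_i$, put $\vartheta_i=0$, and let the other $\vartheta_j$ be independent and uniform on $[0,1]$. Let $0=p_0<p_1<\cdots$ be the nonnegative points of $\bigcup_{j=1}^Jv_j(\vartheta_j+\Z)$. Then in the edge regime
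\begin{equation}\label{eq:lattice}
k^{(3-\alpha)/2}(D_{k+1,N},\dots,D_{k+r,N})\dto(p_1-p_0,\dots,p_r-p_{r-1}),
\end{equation}
with convergence of all moments, and $\E D_{k,N}\sim Hc_\alpha k^{(\alpha-3)/2}$.
\end{enumerate}
\end{theorem}

By part (1) and a diagonal argument, the conclusions about order statistics also hold for $W_k$ and $D_k:=W_k-W_{k-1}$ as $k\to\infty$.

The proof rests on the fact that the law of $x$ is a Gaussian measure restricted to an orthant. We first bound the force which the boundary of the orthant exerts at each scale, using only log-concavity and reflection symmetry. We then show that the signal near its minimum forgets the period $N$. This step uses the synchronous coupling of Langevin dynamics, as in Funaki and Spohn \cite{FS97}, together with a logarithmic cutoff of the kind used for the Mermin--Wagner theorem \cite{Pfister}. The gap laws follow by resampling, in two different ways. For $\alpha<3$ we also use local nondeterminism, an idea of Berman \cite{Berman}.

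As a check, take $\alpha=2$. By Vervaat's theorem \cite{Vervaat}, $R$ is then a pair of independent three-dimensional Bessel processes. Its local time is a squared Bessel process of dimension $4$, and the time change of Biane and Yor (see \cite{PT21}) gives $1/V'(1)\stackrel{d}{=}2\chi_3$. So \eqref{eq:cox} reduces to \eqref{eq:SM}. In general $1/V'(1)$ is the local time of $R$ at the level below which $R$ spends one unit of time.

The change of behavior at $\alpha=3$ cannot be seen from the exponents. Given $R$, the sum of $r$ consecutive limiting gaps differs from $rV'(1)$ by an amount of order $\sqrt r$ when $\alpha<3$. When $\alpha>3$, counting the points of each progression gives $|p_r-rV'(1)|\le JV'(1)$ for every $r$.

Two questions are not settled here. We do not find the gap law at $\alpha=3$. For $\alpha\le3$ we do not obtain the asymptotics of the mean of a single gap, although \eqref{eq:mean} gives the predicted exponent once $\E D_{j,N}$ is averaged over $k<j\le(1+\epsilon)k$.

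Section \ref{sc2} collects the tools. Section \ref{sc3} studies the signal above a wall, and Section \ref{sc4} constructs the limit processes. The two gap laws are derived in Sections \ref{sc5} and \ref{sc6}, and the proof of Theorem \ref{thm:main} is completed at the end of Section \ref{sc6}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Wall estimate & Limit processes & Cox gaps & Lattice gaps\\
\hline
Theorem \ref{thm:pressure} & Theorems \ref{thm:coupling}, \ref{thm:limit} & Theorem \ref{thm:cox} & Theorem \ref{thm:lattice}\\
\hline
\end{tabular}

\medskip
Table 1. Where the main steps are proved.
\end{center}

\section{Background and preliminaries}\label{sc2}

This section fixes notation and records the Gaussian, Fourier and martingale estimates that we need. Constants $c,C$ may depend on $\omega$ and on parameters declared to be fixed, but never on $N$ or $k$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Let $\T:=\Z\cap(-N/2,N/2]$ and $\T^*:=\T\setminus\{0\}$. Fix an even smooth function $\varphi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and has support in $(-2,2)$.

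\subsection{The signal seen from its minimum}
Let $Q$ be the convolution operator on $\Z$ with symbol $\omega$. Its kernel is $O(t^{-2})$, so $Q$ acts on bounded sequences. For finitely supported $\psi$ write $\langle\psi,x\rangle:=\sum_t\psi_tx_t$ and $\hat\psi(\lambda):=\sum_t\psi_te^{it\lambda}$. For $N$-periodic $x$ put
\[
\cE_N(x):=\sum_{t\in\T}x_t(Qx)_t.
\]
A sequence $f$ supported on $\T$ is extended periodically in the expressions $\cE_N(f)$ and $x+f$. By \eqref{eq:model}, the vector $(X_t-X_0,\,t\in\T^*)$ has density proportional to $e^{-\cE_N/2}$, and
\begin{equation}\label{eq:var}
\Var\langle\psi,X\rangle=\frac1N\sum_{\lambda\in\Lambda_N}\frac{|\hat\psi|^2}{\omega},\qquad
\Var\langle f,QX\rangle=\cE_N(f)=\frac1N\sum_{\lambda\in\Lambda_N}|\hat f|^2\omega.
\end{equation}
By stationarity, the law $\nu_N$ of $x$ is the law of $X-X_0$ conditioned to be nonnegative. We regard $\nu_N$ as a law on periodic sequences indexed by $\Z$, with $x_0=0$.

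The first part of the next lemma is due to Pr\'ekopa \cite{Prekopa}, and the second to Brascamp and Lieb \cite[Theorem 5.1]{BL}.

\begin{lemma}\label{lem:BL}
Let $Y$ be a nondegenerate centered Gaussian vector in $\R^d$. For $h\in[-\infty,\infty)^d$, let $Y^h$ have the law of $Y$ given $Y\ge h$.
\begin{enumerate}
\item The function $h\mapsto\PP(Y\ge h)$ is log-concave, and every linear functional of $Y^h$ has a log-concave law.
\item For every $\psi\in\R^d$ and $p\ge1$, $\|\langle\psi,Y^h-\E Y^h\rangle\|_p\le\|\langle\psi,Y\rangle\|_p$.
\end{enumerate}
\end{lemma}

We also use Kolmogorov's criterion \cite[Chapters I and XIII]{RY} in the following form. Suppose that continuous processes $\xi$ on a fixed compact interval containing $0$ satisfy $\|\xi_0\|_p\le C_p$ and $\|\xi_t-\xi_s\|_p\le C_p|t-s|^\gamma$, for some $\gamma>0$ and all $p$. Then their laws are tight, and $\max|\xi|$ is bounded in every $L^p$.

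\subsection{Fourier estimates}
For $\ell\ge1$ and $0\le\gamma<H$, say that $\psi$ has \emph{type} $(\ell,\gamma)$ if
\[
|\hat\psi(\lambda)|\le\min\{|\ell\lambda|^2,|\ell\lambda|^\gamma\}\quad\text{for }|\lambda|\le\pi.
\]
For an integer $\ell\ge1$ write $\beta_\ell(x):=(x_\ell-x_{-\ell})/(2\ell)$ and $\nabla_\ell x_t:=x_{t+\ell}-x_t$. Let $\nabla:=\nabla_1$.

\begin{lemma}\label{lem:fourier}
\begin{enumerate}[itemsep=3pt]
\item If $\psi$ has type $(\ell,\gamma)$, then
\[
\frac1N\sum_{\lambda\in\Lambda_N}\frac{|\hat\psi|^2}{\omega}+\int_{-\pi}^{\pi}\frac{|\hat\psi|^2}{\omega}\,d\lambda\le C_\gamma\ell^{2H},\qquad
\frac1N\sum_{\lambda\in\Lambda_N}\frac{|\hat\psi|}{|\lambda|^{1+H}}\le C_\gamma\ell^H.
\]
\item Let $d:=|t-s|\ge1$.
\begin{enumerate}
\item[(a)] The functional $\nabla_\ell^2x_t$ is $C$ times one of type $(\ell,0)$.
\item[(b)] If $|s|,|t|\le2\ell$, then $x_t-x_s-(t-s)\beta_\ell(x)$ is $C(d/\ell)^{H/2}$ times one of type $(\ell,H/2)$.
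\item[(c)] If $H>1$, then $\nabla x_t-\nabla x_s$ is $2/d$ times one of type $(d,1)$.
\end{enumerate}
\item Fix $\phi\in C_c^\infty(\R)$. If $\ell\ge1/2$ and $f_t=\phi((t-z)/\ell)$ is supported on $\T$, then $\cE_N(f)\le C_\phi\ell^{-2H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the variable $y=\ell|\lambda|$, the two sums are bounded by $C\ell^{2H}$ and $C\ell^H$ times right-endpoint Riemann sums of
\[
\min\{y^{3-2H},y^{2\gamma-1-2H}\}\quad\text{and}\quad\min\{y^{1-H},y^{\gamma-1-H}\}.
\]
Since $\gamma<H<2$, both functions have integrable nonincreasing majorants on $(0,\infty)$. The integral is bounded in the same way.

(2) In (a) we have $|\hat\psi|=2(1-\cos\ell\lambda)$. In (b) we have $\hat\psi=e^{it\lambda}-e^{is\lambda}-i(t-s)\ell^{-1}\sin\ell\lambda$. This is $O(d\ell\lambda^2)$ when $|\ell\lambda|\le1$, and it is always at most $\min\{2,d|\lambda|\}+d/\ell$ in modulus. In (c) we have $|\hat\psi|\le|\lambda|\min\{2,d|\lambda|\}$.

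(3) Summation by parts gives $|\hat f(\lambda)|\le C_\phi\ell(1+\ell|\lambda|)^{-3}$. Insert this in \eqref{eq:var} and argue as in (1), using $\alpha<5$.
\end{proof}

\subsection{An exponential inequality}
The following is a version of the John--Nirenberg inequality \cite{Garsia}.

\begin{lemma}\label{lem:JN}
Let $a_1,\dots,a_n$ be adapted to a filtration $(\cF_t)_{0\le t\le n}$. Suppose that $|a_t|\le b$ and $\E(|a_{s+1}+\dots+a_n|\mid\cF_s)\le b$ for all $s,t$. Then $\PP(|a_1+\dots+a_n|>5jb)\le2^{-j}$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time at which the sum of the terms after $\sigma_j$ exceeds $4b$ in modulus. If $\sigma_{j+1}<\infty$, the tail sums after $\sigma_j$ and after $\sigma_{j+1}$ differ by more than $4b$. The hypothesis holds at stopping times, so this event has conditional probability at most $1/2$ given $\cF_{\sigma_j}$. Hence $\PP(\sigma_j<\infty)\le2^{-j}$. On $\{\sigma_j=\infty\}$ the total is at most $5jb$ in modulus.
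\end{proof}

\section{The signal above a wall}\label{sc3}

In this section we prove estimates on $\nu_N$ that are uniform in $N$. It is convenient to let the constraint vary. A \emph{wall} is an even $N$-periodic function $h$ on $\Z\setminus N\Z$ with $-\infty\le h_t\le|t|^H$ for $t\in\T^*$. Let
\[
Z(h):=\PP(X_t-X_0\ge h_t\text{ for all }t\in\T^*),
\]
and let $\nu^h$ be the corresponding conditional law of $X-X_0$. Thus $\nu^0=\nu_N$. Let $m_t$ be the mean of $x_t$ under $\nu^h$, and define the \emph{pressure}
\[
\rho_t:=-\frac{\partial\log Z(h)}{\partial h_t}\ge0\quad\text{for }t\in\T^*,
\]
with $\rho_t=0$ if $h_t=-\infty$. Both $m$ and $\rho$ are even modulo $N$.

Integration by parts gives $\rho_t=(Qm)_t$ for $t\in\T^*$. Since $Qm$ sums to zero over a period, $(Qm)_0=-\sum_t\rho_t$. With $\Pi(\lambda):=\sum_s\rho_s(1-\cos s\lambda)$, Fourier inversion yields
\begin{equation}\label{eq:green}
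m_t=\frac1N\sum_{\lambda\in\Lambda_N}\frac{\Pi(\lambda)}{\omega(\lambda)}(1-\cos t\lambda)=\sum_{s\in\T^*}G(t,s)\rho_s,
\end{equation}
where
\[
G(t,s):=\frac1N\sum_{\lambda\in\Lambda_N}\frac{(1-\cos t\lambda)(1-\cos s\lambda)}{\omega(\lambda)}\ge0.
\]
Moreover, concavity of $\log Z$ gives, for every $f\ge0$ supported on $\T^*$,
\begin{equation}\label{eq:concave}
\nu^h(x\ge h+f)\le e^{-\langle f,\rho\rangle}.
\end{equation}

The next theorem balances two effects. By \eqref{eq:green} a large pressure lifts the mean, while by \eqref{eq:concave} a high mean forces the pressure to be small.

\begin{theorem}\label{thm:pressure}
There is a constant $C$ such that, for every $N$, every wall and every $L>0$,
\[
\sum_{t\in\T^*,\,|t|\ge L}\rho_t\le CL^{-H}.
\]
\end{theorem}

\begin{proof}
Let $1\le\ell\le N/2$ be an integer, and put
\[
A:=\{t\in\T^*:\ell\le|t|<2\ell,\ h_t>-\infty\},\qquad a:=\ell^H\sum_{t\in A}\rho_t.
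\]
It suffices to prove $a\le C$, and we may assume that $A$ is not empty.

Let $\ell':=\min\{2\ell,N/2\}$. At least $cN/\ell$ frequencies of $\Lambda_N$ lie in $[\pi/(2\ell'),\pi/\ell']$, and each satisfies $\pi/4\le|t\lambda|\le\pi$ for $t\in A$. So $G(t,s)\ge c\ell^{2H}$ for $s,t\in A$. As $G\ge0$ everywhere, \eqref{eq:green} gives
\begin{equation}\label{eq:lower}
\sum_{t\in A}\rho_tm_t\ge ca^2.
\end{equation}

For the opposite bound let $\beta:=\beta_\ell(x)$. Under $\nu^h$ this variable is symmetric and log-concave. By Lemmas \ref{lem:BL} and \ref{lem:fourier}(2b) and Kolmogorov's criterion, there is a constant $K$ such that the event
\[
E:=\Big\{\max_{|t|\le2\ell}|x_t-m_t-t\beta|\le K\ell^H\Big\}
\]
has probability at least $9/10$. Let $b:=\min_{t\in A}(m_t-h_t)/|t|\ge0$, attained at $t^*$. On $E$, the constraints at $t^*$ and $-t^*$ imply $|\beta|\le b':=b+K\ell^{H-1}$. A symmetric log-concave law is unimodal, so
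\[
\nu^h(|\beta|\le b'/2)\ge\tfrac12\nu^h(|\beta|\le b')\ge9/20.
\]
Hence $E\cap\{|\beta|\le b'/2\}$ has probability greater than $1/3$. On this event,
\[
x_t-h_t\ge\tfrac12(m_t-h_t)-2K\ell^H\quad\text{for all }t\in A.
\]
Apply \eqref{eq:concave} with $f$ equal to the positive part of the right side on $A$, and zero elsewhere. Since $h_t\le(2\ell)^H$ on $A$, we obtain
\[
\sum_{t\in A}\rho_tm_t\le2\log3+(4K+2^H)a.
\]
Together with \eqref{eq:lower}, this bounds $a$.
\end{proof}

\begin{corollary}\label{cor:est}
The following statements hold under $\nu_N$.
\begin{enumerate}[itemsep=3pt]
\item (Moments) For $p\ge1$ and all integers $s$, $t$ and $\ell\ge1$,
\begin{gather}
\|x_t\|_p\le C_p|t|^H,\qquad\|\nabla_\ell^2x_t\|_p\le C_p\ell^H,\qquad\|(Qx)_t\|_p\le C_p,\label{eq:mom}\\
\|x_t-x_s\|_p\le C_p\ell^H(|t-s|/\ell)^{H/2}\quad\text{if }|s|,|t|\le2\ell,\label{eq:holder}\\
\|\nabla x_t-\nabla x_s\|_p\le C_p|t-s|^{H-1}\quad\text{if }H>1.\label{eq:grad}
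\end{gather}
\item (Transience) For $L,y>0$,
\begin{equation}\label{eq:trans}
\nu_N(x_t<y\text{ for some }t\in\T\text{ with }|t|\ge L)\le CyL^{-H}.
\end{equation}
\item (Removing the wall) Fix $0<\delta<K$. Let $h$ equal $-\infty$ on $O:=\{t\in\T:\delta k\le|t|\le Kk\}$ and $0$ on the rest of $\T^*$. If $N/k$ is large enough, then $\nu_N\le C_{\delta,K}\,\nu^h$.
\item (Shifts) Fix $\phi\in C_c^\infty(\R\setminus\{0\})$ and let $f_t:=k^H\phi(t/k)$. If $N/k$ is large enough, the laws of $x$ and $x+\epsilon f$ differ by at most $C_\phi|\epsilon|$ in total variation.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Summing Theorem \ref{thm:pressure} over dyadic scales gives $\Pi(\lambda)\le C|\lambda|^H$, because $0<H<2$. Let $\psi$ have type $(\ell,\gamma)$. By \eqref{eq:green} and Lemma \ref{lem:fourier}(1), $|\langle\psi,m\rangle|\le C\ell^H$. Lemma \ref{lem:BL}(2) then gives $\|\langle\psi,x\rangle\|_p\le C_p\ell^H$, under every $\nu^h$. Now use Lemma \ref{lem:fourier}(2), together with the inequalities
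\[
0\le x_t\le x_t-2x_0+x_{-t},\qquad2\ell\,|\beta_\ell(x)|\le x_\ell-2x_0+x_{-\ell}.
\]
The bound on $(Qx)_t$ follows from $|(Qm)_t|\le\sum_s\rho_s\le C$, from \eqref{eq:var} and from Lemma \ref{lem:BL}(2).

(2) We may assume $y\le L^H$. Let $h^y$ equal $y$ where $|t|\ge L$ and $0$ elsewhere. This is a wall, and Theorem \ref{thm:pressure} gives $-\partial_y\log Z(h^y)\le CL^{-H}$. Integrate in $y$.

(3) The proof of \eqref{eq:holder} used the constraint only at $\pm\ell$. So \eqref{eq:holder} holds under $\nu^h$ with $\ell=\lfloor Kk\rfloor+1$. By Kolmogorov's criterion there is $B=B(K)$ with $\nu^h(x\ge-Bk^H\text{ on }O)\ge1/2$. By Theorem \ref{thm:pressure}, raising the wall on $O$ from $-Bk^H$ to $0$ decreases $\log Z$ by at most $CB\delta^{-H}$. Thus $\nu^h(x\ge0)\ge c_{\delta,K}$, and $\nu_N$ is $\nu^h$ conditioned on this event.

(4) Let $\pi_N$ be the density of $\nu_N$ on $\R^{\T^*}$. Its distributional derivative in the direction $f$ is $-\langle f,Qx\rangle\pi_N$, plus a measure of mass $f_t\rho_t$ on each face $\{x_t=0\}$. By Lemma \ref{lem:BL}(2) and \eqref{eq:var}, the total variation of this derivative is at most
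\[
\E|\langle f,Qx\rangle|+\sum_t|f_t|\rho_t\le\cE_N(f)^{1/2}+2\sum_t|f_t|\rho_t.
\]
This is at most $C_\phi$, by Lemma \ref{lem:fourier}(3) and Theorem \ref{thm:pressure}.
\end{proof}

At $\alpha=3$ we shall also need to know that the signal keeps returning close to the wall.

\begin{lemma}\label{lem:critical}
Let $H=1$. For $0<\epsilon\le1$, $k,M\ge1$ and $Mk<N/2$,
\[
\nu_N(x_t\ge\epsilon t\text{ for all }k\le t\le Mk)\le CM^{-c\epsilon}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, $m_t\ge c|t|$ on $\T$. The inequality $1-\cos y\le2|y|^{3/2}$ gives $G(t,s)\le C|s|^{3/2}|t|^{1/2}$, and we also have this bound with $s$ and $t$ exchanged. By Theorem \ref{thm:pressure}, the sites $s$ with $|s/t|\notin[1/B,B]$ therefore contribute at most $C|t|B^{-1/2}$ to \eqref{eq:green}. For a large constant $B$ it follows that
\[
\sum_{t/B\le s\le Bt}s\rho_s\ge c\quad\text{whenever }1\le t<N/(2B).
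\]
Summing over disjoint ranges gives $\sum_{k\le s\le Mk}s\rho_s\ge c\log M-C$. Now apply \eqref{eq:concave}.
\end{proof}

\section{Coupling of two periods and the limit processes}\label{sc4}

In this section we show that the signal near its minimum does not feel the period. The main step compares two periods up to a linear function.

\begin{theorem}\label{thm:coupling}
Let $a\ge1$ be an integer and $N'\ge N\ge4a$. There is a coupling of $x\sim\nu_N$ and $x'\sim\nu_{N'}$ under which $u:=x-x'$ satisfies
\[
\E\max_{|t|\le a}|u_t-t\beta_a(u)|^2\le\frac{Ca^{2H}}{\log(N/a)}.
\]
\end{theorem}

Let $n:=\lfloor\log_2(N/(2a))\rfloor\ge1$, and define the cutoff
\[
\chi_t:=\frac1n\sum_{j=0}^{n-1}\varphi\Big(\frac{t}{2^ja}\Big).
\]
It equals $1$ on $[-a,a]$ and vanishes for $|t|\ge2^na$, hence for $|t|\ge N/2$. Its $i$th derivative is $O(n^{-1}|t|^{-i})$ for each fixed $i\ge1$. The next lemma says that $\chi$ almost commutes with $Q$.

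\begin{lemma}\label{lem:comm}
For every coupling of $x\sim\nu_N$ and $x'\sim\nu_{N'}$, the difference $u=x-x'$ satisfies
\[
\big|\E\langle\chi^2u,Qu\rangle-\E\langle\chi u,Q(\chi u)\rangle\big|\le C/n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $\|u_t\|_2\le C|t|^H$ and $\|\nabla_\ell^2u_t\|_2\le C\ell^H$. Below, $\ell$ runs through $1,2,4,\dots$.

We first decompose $Q$ by scales. Put $\varphi_1(\lambda):=1-\varphi(4\lambda/\pi)$, and $\varphi_\ell(\lambda):=\varphi(2\ell\lambda/\pi)-\varphi(4\ell\lambda/\pi)$ for $\ell\ge2$. These functions sum to $1$ on $0<|\lambda|\le\pi$, and there $\varphi_\ell$ vanishes unless $\pi/4\le\ell|\lambda|\le\pi$. Let $K^\ell$ be the even kernel with symbol $\omega\varphi_\ell/|e^{i\ell\lambda}-1|^{10}$. Integration by parts gives
\[
|K^1_d|\le C(1+|d|)^{-2},\qquad|K^\ell_d|\le C\ell^{-1-\alpha}(1+|d|/\ell)^{-3}\quad(\ell\ge2).
\]
Since $\alpha=2H+1$, it follows that
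\begin{equation}\label{eq:kernel}
\sum_\ell\ell^{2H}|K^\ell_d|\le\frac C{d^2}\quad(d\ne0),\qquad\ell^{2H}\sum_d|K^\ell_d|\le\frac C\ell.
\end{equation}
Also $Q=\sum_\ell(\nabla_\ell^5)^*K^\ell\nabla_\ell^5$, and the kernels converge in $\ell^1(\Z)$.

Fix $\ell$, and for $\kappa=0,1,2$ let $F_\kappa(z):=\nabla_\ell^5[(\chi-\chi_z)^\kappa u](z)$. Then
\[
\nabla_\ell^5(\chi u)=\chi F_0+F_1,\qquad\nabla_\ell^5(\chi^2u)=\chi^2F_0+2\chi F_1+F_2.
\]
As $K^\ell$ is even, scale $\ell$ contributes to $\langle\chi^2u,Qu\rangle-\langle\chi u,Q(\chi u)\rangle$ the amount
\begin{multline*}
\mathcal C_\ell=\sum_{z,y}K^\ell_{z-y}\Big[\tfrac12(\chi_z-\chi_y)^2F_0(z)F_0(y)+2(\chi_z-\chi_y)F_1(z)F_0(y)\\
+F_2(z)F_0(y)-F_1(z)F_1(y)\Big].
\end{multline*}
Define
\[
e_\ell(z):=\begin{cases}\max_{1\le i\le5}|\chi_{z+i\ell}-\chi_z|&\text{if }|z|\le10\ell,\\[2pt]
\dfrac{\ell}{n|z|}\,1(a/2\le|z|\le2^{n+1}a)&\text{if }|z|>10\ell.\end{cases}
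\]
We claim that
\begin{equation}\label{eq:F}
\|F_\kappa(z)\|_2\le C\ell^He_\ell(z)^\kappa.
\end{equation}
For $\kappa=0$ this follows from the bound on second differences. For $\kappa\ge1$ and $|z|\le10\ell$ it follows from the bound on $\|u_t\|_2$. Now let $\kappa\ge1$ and $|z|>10\ell$. If $e_\ell(z)=0$, then $\chi$ is constant on $[z,z+5\ell]$ and $F_\kappa(z)=0$. Otherwise, with $f=(\chi-\chi_z)^\kappa$, use the Leibniz formula
\[
F_\kappa(z)=\sum_{i=0}^5\binom5i\nabla_\ell^if_z\;\nabla_\ell^{5-i}u_{z+i\ell},\qquad|\nabla_\ell^if_z|\le Cn^{-\kappa}(\ell/|z|)^{\max(i,\kappa)}.
\]
The factor involving $u$ has norm at most $C\ell^H$ when $i\le3$. When $i\ge4$ its norm is at most $C|z|^H\le C\ell^H(|z|/\ell)^2$. This proves \eqref{eq:F}.

Let $\Delta(d):=\sum_z(\chi_{z+d}-\chi_z)^2$. By the Cauchy--Schwarz inequality, \eqref{eq:kernel} and \eqref{eq:F},
\begin{equation}\label{eq:total}
\sum_\ell|\E\mathcal C_\ell|\le C\sum_{d\ge1}\frac{\Delta(d)}{d^2}+C\sum_\ell\frac1\ell\sum_ze_\ell(z)^2.
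\end{equation}
The triangle inequality, applied to the $n$ terms of $\chi$, gives
\[
\Delta(d)^{1/2}\le\frac{C\sqrt d}{n}\,\eta(d),\qquad\eta(d):=\sum_{j=0}^{n-1}\min\Big\{\frac{d}{2^ja},\frac{2^ja}{d}\Big\}^{1/2}.
\]
Here $\eta\le C$, $\sum_d\eta(d)/d\le Cn$, and $\sum_\ell\eta(i\ell)\le Cn$ for $1\le i\le5$. So the first sum in \eqref{eq:total} is $O(1/n)$, and so is the part of the second sum with $|z|\le10\ell$. The remaining part is at most
\[
\frac{C}{n^2}\sum_{a/2\le|z|\le2^{n+1}a}\ \sum_{\ell<|z|}\frac{\ell}{z^2}\le\frac Cn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
For $\epsilon>0$ consider the diffusion on $N$-periodic sequences with $x_0=0$ given by
\[
dx_t=\big[-(Qx)_t+\epsilon^{-1}x_t^-\big]ds+\sqrt2\,dw_t(s),\qquad t\in\T^*,
\]
where $y^-:=\max(-y,0)$ and the $w_t$ are independent Brownian motions. Its drift is Lipschitz. Its stationary law has density proportional to
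\[
\exp\Big(-\tfrac12\cE_N(x)-\tfrac1{2\epsilon}\sum_{t\in\T^*}(x_t^-)^2\Big),
\]
and converges to $\nu_N$, with all moments, as $\epsilon\to0$.

Run this diffusion and its analog $x'$ of period $N'$, each started in its stationary law, with the same $w_t$ for $0<|t|<N/2$. The operator $Q$ is the same for both, and the noise cancels on the support of $\chi$. Since $y\mapsto y^-$ is nonincreasing,
\[
\frac{d}{ds}\,\frac12\sum_t\chi_t^2u_t^2\le-\langle\chi^2u,Qu\rangle.
\]
The average over $0\le s\le S$ of the joint laws is therefore a coupling of the two stationary laws with $\E\langle\chi^2u,Qu\rangle\le O(1/S)$. The expression $\langle\chi^2u,Qu\rangle$ is a quadratic form in finitely many variables, and it is uniformly integrable because of the marginals. Taking weak subsequential limits as $S\to\infty$ and then $\epsilon\to0$, we obtain a coupling of $\nu_N$ and $\nu_{N'}$ with $\E\langle\chi^2u,Qu\rangle\le0$. By Lemma \ref{lem:comm},
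\[
\E\langle\chi u,Q(\chi u)\rangle\le C/n.
\]

For $|t|\le a$ we have $u_t-t\beta_a(u)=\langle\psi,\chi u\rangle$, where $\psi$ is as in Lemma \ref{lem:fourier}(2b). By Parseval's identity, the Cauchy--Schwarz inequality and Lemma \ref{lem:fourier}(1), its square is at most $Ca^{2H}\langle\chi u,Q(\chi u)\rangle$. This bound holds simultaneously for all $|t|\le a$, and the theorem follows.
\end{proof}

We now remove the linear term.

\begin{corollary}\label{cor:slope}
Consider a sequence of triples $(k,N,N')$ with $N'\ge N$ and $N/k\to\infty$. If $H>1$, assume also that $k\to\infty$. Then there are couplings of $\nu_N$ and $\nu_{N'}$ such that, for every fixed $K$,
\[
k^{-H}\max_{|t|\le Kk}|x_t-x'_t|\to0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
Let the integer $M$ tend to infinity slowly enough, and apply Theorem \ref{thm:coupling} with $a=Mk$. With $\beta:=\beta_a(u)$ this gives $\max_{|t|\le a}|u_t-t\beta|=o_P(k^H)$. It remains to show that $\beta=o_P(k^{H-1})$.

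If $H<1$, then $\beta=O_P(a^{H-1})$ by \eqref{eq:mom}, which suffices. If $H>1$, evaluating at $t=\lceil\delta k\rceil$ gives
\[
|\beta|\le O_P((\delta k)^{H-1})+\delta^{-1}o_P(k^{H-1}),
\]
and we let $\delta\to0$. Finally let $H=1$ and fix $0<\epsilon\le1$. If $\beta>2\epsilon$ then, outside an event of vanishing probability, $x_t\ge u_t\ge\epsilon t$ for all $k\le t\le Mk$. By Lemma \ref{lem:critical} this has probability tending to zero. The case $\beta<-2\epsilon$ is the same with $x'$ in place of $x$.
\end{proof}

\begin{theorem}\label{thm:limit}
\begin{enumerate}[itemsep=3pt]
\item As $N\to\infty$, the laws $\nu_N$ converge weakly on $\R^{\Z}$.
\item In the edge regime, $x^{[k]}$ converges in distribution in $C(\R)$ to an $H$-self-similar process $R$ whose law depends only on $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The laws are tight by \eqref{eq:mom}. For $H\le1$, Corollary \ref{cor:slope} with $k=1$ shows that there is only one limit point.

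Let $H>1$. By Theorem \ref{thm:coupling}, any two limit points can be coupled so that their difference is linear. So they induce the same law on sequences modulo linear functions. We show that the slope is then determined.

For $b\ge1$ let $f_t:=t\varphi(t/b)$, and put
\[
I_b(x):=\{s:x_t+sf_t\ge0\text{ for all }t\}\subset[-x_1,x_{-1}].
\]
Let $T_b$ be the Markov kernel which replaces $x$ by $x+sf$, with $s$ uniform on $I_b(x)$. Take $N>4b$. The conditional law of $\nu_N$ on the line $x+\R f$ has density proportional to $\exp(-s\langle f,Qx\rangle-s^2\cE_N(f)/2)$ on $I_b(x)$. By Lemma \ref{lem:fourier}(3), $\cE_N(f)\le Cb^{2-2H}$. The variable $\langle f,Qx\rangle$ has mean zero because $f$ is odd, and it has variance at most $\cE_N(f)$. Hence the total variation distance between $\nu_NT_b$ and $\nu_N$ tends to zero as $b\to\infty$, uniformly in $N$.

The endpoints of $I_b(x)$ are continuous functions of finitely many coordinates, so the same holds for every limit point $\nu$. As $b\to\infty$, the interval $I_b(x)$ tends to $I(x):=\{s:x_t+st\ge0\text{ for all }t\}$. Therefore $\nu$ is invariant under adding a slope chosen uniformly from $I(x)$. The outcome of this operation has a law which depends only on $x$ modulo linear functions. So $\nu$ is unique.

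(2) Let $\mu_{N,k}$ be the law of $x^{[k]}$. Let $d_P$ be the Prokhorov metric on laws on $C(\R)$, built from a complete metric for locally uniform convergence.

Fix an integer $M$ and take $N=Mk$. As $k\to\infty$, the unconditioned process $(k^{-H}X_{kt},\,t\in\R)$ converges in distribution to the continuous centered $M$-periodic Gaussian process $Y$ with covariance
\[
\E Y_sY_t=\frac1M\sum_{j\ne0}\Big|\frac{2\pi j}M\Big|^{-\alpha}\cos\frac{2\pi j(s-t)}M.
\]
Indeed, the covariances converge by dominated convergence, and tightness follows from Kolmogorov's criterion. A continuous Gaussian process on a compact metric space whose increments all have nonzero variance has an almost surely unique minimizer \cite[Lemma 2.6]{KP}. Recentering at the minimum is continuous at such paths. Hence $\mu_{Mk,k}\to\mu^M$, the law of $Y$ seen from its minimum, and this law does not depend on $g$.

By Corollary \ref{cor:slope}, for each $\epsilon>0$ there is $M_0$ such that
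\[
d_P(\mu_{N,k},\mu_{N',k})\le\epsilon\quad\text{whenever }k\ge M_0\text{ and }N,N'\ge M_0k.
\]
Letting $k\to\infty$ shows that $(\mu^M)$ is a Cauchy sequence. Taking $N'=Mk$ then shows that $\mu_{N,k}$ converges to its limit in the edge regime. Self-similarity follows by comparing $k$ with $\lfloor ck\rfloor$ for fixed $c>0$.
\end{proof}

\begin{corollary}\label{cor:order}
Parts (1) and (2) of Theorem \ref{thm:main} hold. Moreover, $k^{-H}W_{k,N}$ converges to $V(1)$ jointly with the convergence of $x^{[k]}$ to $R$.
\end{corollary}

\begin{proof}
We have $W_{k,N}\le\max_{0\le t\le k}x_t$. By \eqref{eq:holder}, $k^{-H}W_{k,N}$ is thus bounded in every $L^p$. Together with \eqref{eq:trans}, this shows that the $k+1$ lowest values in $\T$ are taken in $[-Kk,Kk]$, except with a probability that tends to zero as $K\to\infty$, uniformly in $k$ and $N$. Part (1) now follows from Theorem \ref{thm:limit}(1).

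Passing to the limit in \eqref{eq:trans} gives $\PP(\inf_{|t|>L}R_t<y)\le CyL^{-H}$. So $R$ is positive away from zero and tends to infinity. In particular $V$ is well defined and continuous, and $V(1)>0$. Increasing rearrangement on $[-K,K]$ is a contraction for the uniform norm. Applying it to the step function $t\mapsto k^{-H}x_{\lfloor kt\rfloor}$ gives the joint convergence, and \eqref{eq:mean} follows by uniform integrability.

Finally, the monotone function $V$ has a finite derivative at almost every $s$. By self-similarity the probability of this event does not depend on $s>0$, so it equals one by Fubini's theorem.
\end{proof}

\section{Cox representation of the gaps for $1<\alpha<3$}\label{sc5}

In this section $H<1$, and limits are taken in the edge regime. We first show that the density of values of the signal is nearly constant over short intervals, down to almost the scale of a single gap. We then resample the values in one such interval.

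Put $\theta:=(1-H)/6$. Let $U$ be uniform on $[0,1]$ and independent of the signal. A \emph{cell of generation} $i\ge0$ is an interval $U+2^{-i}[j,j+1)$ with $j\in\Z$. The density of a cell $I$ is
\[
L(I):=\frac{\#\{t\in\T:k^{-H}x_t\in I\}}{k|I|}.
\]
Let $i_1$ be the largest integer with $2^{-i_1}\ge k^{\theta-1}$.

\begin{lemma}\label{lem:density}
Fix $0<y_0<y_1$ and $\epsilon>0$. There is $i_0$ such that, for $k$ and $N/k$ large, the following holds with probability at least $1-\epsilon$. For all cells $I\subset I'\subset[y_0,y_1]$ of generations between $i_0$ and $i_1$, we have $|L(I)-L(I')|\le\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder} and \eqref{eq:trans} we can fix $0<\delta<K$ so that, with probability at least $1-\epsilon/2$, every $t\in\T$ with $k^{-H}x_t\in[y_0,y_1]$ satisfies $\delta k\le|t|\le Kk$. By symmetry it is enough to treat the contribution of $\delta k\le t\le Kk$. Condition on $U$. By Corollary \ref{cor:est}(3) we may work under the law $\nu^h$ with the wall removed on $\delta k\le|t|\le2Kk$, at the cost of a constant factor in all probabilities.

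For $\lceil\delta k\rceil-1\le s\le Kk$, let $\cF_s$ be generated by the values at the sites of $\T$ outside $(s,2Kk]$. Given $\cF_s$, the remaining values are Gaussian. The conditional variance of $x_t$ is the supremum of $f_t^2/\cE_N(f)$ over $f$ supported in $(s,2Kk]$. For $s<t\le Kk$, take $f=\varphi(2(\cdot-t)/(t-s))$ and use Lemma \ref{lem:fourier}(3). This shows that the conditional standard deviation $\sigma$ of $k^{-H}x_t$ satisfies
\begin{equation}\label{eq:lnd}
\sigma\ge c\big((t-s)/k\big)^H.
\end{equation}

Let $I$ be a cell of length $w\ge k^{\theta-1}$, and let $I^+$ be its parent. Put
\[
\phi:=\frac{1_I}{w}-\frac{1_{I^+}}{2w},\qquad a_t:=\frac1k\,\phi(k^{-H}x_t)\quad(\delta k\le t\le Kk).
\]
Then $\sum_ta_t$ is the contribution of these sites to $L(I)-L(I^+)$, and $|a_t|\le1/(kw)\le w^\theta$. Since $\int|\phi|=1$ and $\int\phi=0$, the bounds on a Gaussian density and its derivative give
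\[
\E(|a_t|\mid\cF_s)\le\frac{C}{k\sigma},\qquad|\E(a_t\mid\cF_s)|\le\frac Ck\min\Big\{\frac1\sigma,\frac w{\sigma^2}\Big\}\le\frac{Cw^\theta}{k\sigma^{1+\theta}}.
\]
As $H(1+\theta)<1$, summing with \eqref{eq:lnd} gives
\[
\sum_{t>s}\E(|a_t|\mid\cF_s)\le C,\qquad\Big|\E\Big(\sum_{t>s}a_t\,\Big|\,\cF_s\Big)\Big|\le Cw^\theta.
\]
Consequently,
\[
\E\Big[\Big(\sum_{t>s}a_t\Big)^2\,\Big|\,\cF_s\Big]=\sum_{t>s}\E\Big[a_t^2+2a_t\,\E\Big(\sum_{t'>t}a_{t'}\,\Big|\,\cF_t\Big)\,\Big|\,\cF_s\Big]\le Cw^\theta.
\]
Lemma \ref{lem:JN} with $b=Cw^{\theta/2}$ shows that $|\sum_ta_t|\le w^{\theta/4}$, except with probability $C\exp(-cw^{-\theta/4})$.

There are at most $y_12^i$ cells of generation $i$ in $[y_0,y_1]$. The series $\sum_i2^i\exp(-c2^{i\theta/4})$ and $\sum_i2^{-i\theta/4}$ both converge. So for large $i_0$ a union bound, followed by telescoping from $I$ up to $I'$, proves the lemma.
\end{proof}

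\begin{theorem}\label{thm:cox}
If $1<\alpha<3$, then $V'(1)>0$ almost surely, and \eqref{eq:cox} holds jointly with the convergence of $x^{[k]}$ to $R$.
\end{theorem}

\begin{proof}
By Skorokhod's theorem we may assume that $x^{[k]}\to R$ almost surely, with $U$ independent of all these paths.

We first identify the local density. Let $I_i$ and $\hat I_i$ be the cells of generation $i$ containing $k^{-H}W_{k,N}$ and $V(1)$ respectively. Almost surely no endpoint of a cell equals $V(1)$ or is an atom of the occupation measure of $R$. So for fixed $i$, Corollary \ref{cor:order} and \eqref{eq:trans} give
\[
L(I_i)\longrightarrow\mathcal L_i:=2^i\Leb\{s:V(s)\in\hat I_i\}\quad\text{in probability}.
\]
As $V$ is monotone and differentiable at $1$, we have $\mathcal L_i\to1/V'(1)\in(0,\infty]$ almost surely. Since $0<V(1)<\infty$, Lemma \ref{lem:density} implies that $(\mathcal L_i)$ is Cauchy in probability. Its limit is therefore finite, which means that $V'(1)>0$.

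Let $i_2$ be the largest integer with $2^{-i_2}\ge k^{2\theta-1}$. Put $I:=I_{i_2}$, and let $I^*$ be the top cell of generation $i_1$ inside $I$. By Lemma \ref{lem:density} again,
\begin{equation}\label{eq:dens}
L(I)\to1/V'(1)\quad\text{and}\quad L(I^*)\to1/V'(1)\quad\text{in probability}.
\end{equation}
In particular, the number of values in $I^*$ tends to infinity. Because of the shift $U$, the point $k^{-H}W_{k,N}$ is uniformly placed within $I$, so it lies in $I^*$ with probability $O(k^{-\theta})$. Hence, with probability tending to one, all of $k^{-H}W_{k,N},\dots,k^{-H}W_{k+r,N}$ lie in $I$.

We now resample. Let $S$ be the set of sites $t\in\T$ with $k^{-H}x_t\in I$, and let $n:=\#S$. Let $\mathcal G$ be generated by $U$, $I$, $S$ and the values $x_t$ for $t\notin S$. With probability tending to one, $I\subset(0,\infty)$. On this event, moving the values $(x_t,\,t\in S)$ within $k^HI$ changes none of these data. So their conditional density given $\mathcal G$ is proportional to $e^{-\cE_N/2}$ on the cube $(k^HI)^S$.

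This cube has side $\eta\le2k^{H-1+2\theta}$, and $n=O_P(k^{2\theta})$ by \eqref{eq:dens}. By \eqref{eq:trans}, $\max_{t\in S}|t|=O_P(k)$. So the last bound in \eqref{eq:mom}, with $p>1/\theta$, gives $\max_{t\in S}|(Qx)_t|=O_P(k^\theta)$. If $f$ is supported on $S$ and $|f|\le\eta$, then
\[
|\cE_N(x+f)-\cE_N(x)|\le2n\eta\max_{t\in S}|(Qx)_t|+Cn\eta^2=O_P(k^{H-1+5\theta})=O_P(k^{-\theta}).
\]
Thus, given $\mathcal G$, the values in $k^HI$ are within total variation distance $o_P(1)$ of $n$ independent uniform points.

The rank of $W_{k,N}$ among these points is $\mathcal G$-measurable. The spacings of $n$ uniform points are exchangeable, and any $r$ of them, multiplied by $n/\eta$, converge to independent standard exponential variables as $n\to\infty$. Here $n/\eta=k^{1-H}L(I)$. Finally, $L(I)$ is $\mathcal G$-measurable, and $x^{[k]}$ is within $|I|$ of a $\mathcal G$-measurable path. So the exponential variables are asymptotically independent of both, and \eqref{eq:dens} completes the proof.
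\end{proof}

\section{Lattice representation of the gaps for $3<\alpha<5$}\label{sc6}

In this final section $1<H<2$. The signal now crosses the level $W_{k,N}$ only a few times, and each crossing contributes an arithmetic progression of values. The main task is to find the relative position of these progressions at a prescribed rank.

By \eqref{eq:grad} and the bound on $\nabla x_0=x_1$, the interpolated gradients $t\mapsto k^{1-H}\nabla x_{kt}$ are tight in $C(\R)$. Hence $R$ is continuously differentiable. By Skorokhod's theorem we may assume that $x^{[k]}$ and these gradients converge almost surely, locally uniformly, to $R$ and $R'$.

\begin{lemma}\label{lem:regular}
Almost surely the set $\{t:R_t=V(1)\}$ is finite and $R'$ does not vanish on it. With the notation of Theorem \ref{thm:main}(4), $\sum_i1/v_i=1/V'(1)$.
\end{lemma}

\begin{proof}
Fix $t\ne0$, and choose $\phi\in C_c^\infty(\R\setminus\{0\})$ with $\phi'(t)=1$. Total variation distance does not increase under weak limits. So by Corollary \ref{cor:est}(4), the laws of $R'(t)$ and $R'(t)+\epsilon$ differ by $O(|\epsilon|)$. Such a law has no atoms. By Fubini's theorem, $\{t:R'(t)=0\}$ is almost surely Lebesgue null.

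The set $\mathcal K$ of critical values of $R$ is null by Sard's theorem. Since $R$ is a local diffeomorphism where $R'\ne0$,
\[
\Leb\{s:V(s)\in\mathcal K\}=\Leb\{t:R_t\in\mathcal K\}=0.
\]
By self-similarity $\PP(V(s)\in\mathcal K)$ does not depend on $s>0$, so it vanishes. The level set is therefore compact and discrete. The last identity is the change of variables formula for the occupation density of $R$ near the regular value $V(1)$.
\end{proof}

The next lemma is deterministic. Fix $v_1,\dots,v_J>0$. For $\vartheta\in\R^J$, list the points $v_i(n+\vartheta_i)$, with $1\le i\le J$ and $n\in\Z$, as
\[
\cdots\le p_{-1}(\vartheta)\le p_0(\vartheta)\le p_1(\vartheta)\le\cdots.
\]
The indexing is fixed as follows. For all large integers $A$, the point $p_j$ has rank $JA+j$ among the points with $n\ge-A$, where ranks start from zero. Equivalently,
\begin{equation}\label{eq:index}
\min\{j:p_j(\vartheta)\ge y\}=\sum_{i=1}^J\lceil y/v_i-\vartheta_i\rceil\quad\text{for all }y\in\R.
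\end{equation}
Let $\Gamma(\vartheta):=(p_1-p_0,\dots,p_r-p_{r-1})$. Put $w:=(1/v_1,\dots,1/v_J)$ and $\Z_0^J:=\{n\in\Z^J:\sum_in_i=0\}$.

\begin{lemma}\label{lem:torus}
The map $\Gamma$ induces a continuous function on the compact torus $\mathcal T:=\R^J/(\R w+\Z_0^J)$. Haar measure on $\mathcal T$ is the image of the following law on $\R^J$: choose $i$ with probability proportional to $1/v_i$, set $\vartheta_i=0$, and take the other coordinates independent and uniform on $[0,1)$. For such $\vartheta$ we have $p_0(\vartheta)=0$.
\end{lemma}

\begin{proof}
Order statistics are continuous, so $\Gamma$ is continuous. Adding $cw$ to $\vartheta$ adds $c$ to every $p_j$. Adding an element of $\Z_0^J$ changes nothing, by \eqref{eq:index}. The quotient is compact because $w$ is transverse to the hyperplane spanned by $\Z_0^J$.

Discard the null set of $\vartheta$ for which two points coincide. There is a unique translation along $w$ which makes $p_0=0$. After it, exactly one $\vartheta_i$ is an integer, and \eqref{eq:index} with $y=0$ gives $\sum_j\lfloor\vartheta_j\rfloor=0$. Subtracting the integer parts brings $\vartheta$ to the face $\{\vartheta_i=0\}$ of $[0,1)^J$. Conversely, $p_0=0$ on each such face. So these $J$ faces form a fundamental domain, up to a null set. In the coordinates $(c,\vartheta)\mapsto\vartheta+cw$ based on face $i$, Lebesgue measure is $v_i^{-1}\,dc\prod_{j\ne i}d\vartheta_j$. This gives the stated weights.
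\end{proof}

\begin{theorem}\label{thm:lattice}
If $3<\alpha<5$, then \eqref{eq:lattice} holds jointly with the convergence of $x^{[k]}$ to $R$.
\end{theorem}

\begin{proof}
We randomize the progressions by a perturbation which does not affect the limit law. Fix an integer $P\ge2$, and a function $\phi\in C_c^\infty(\R\setminus\{0\})$ which is positive on $1/P\le|t|\le P$. Let
\[
\Phi(t):=\phi(t)\sum_{j=0}^{P-1}\xi_jt^j,
\]
where the $\xi_j$ are i.i.d.\ standard Gaussian variables independent of everything else. For fixed $B>0$ define
\[
\tilde x_t:=x_t+Bk^{H-1}\Phi(t/k),\qquad t\in\T.
\]
Apply Corollary \ref{cor:est}(4) conditionally on $\Phi$, with $\epsilon=B/k$. It shows that the total variation distance between the laws of $\tilde x$ and $x$ tends to zero. Also $\tilde x^{[k]}\to R$. So it suffices to study the gaps $\tilde D_j$ between the ranked values of $\tilde x$.

By \eqref{eq:trans} and Corollary \ref{cor:order}, the sites with $x_t=W_{k,N}+O(k^{H-1})$ lie within $o_P(k)$ of $kt_1,\dots,kt_J$. By Lemma \ref{lem:regular} and the convergence of gradients, near $kt_i$ the sequence $x$ crosses the level $W_{k,N}$ monotonically, with steps of size $k^{H-1}(v_i+o_P(1))$. Label the sites near $kt_i$ by integers $n$ in order of increasing height, so that $n\ge0$ exactly when $x_t\ge W_{k,N}$. Then there are $\vartheta_i^k\in[0,1]$, independent of $\Phi$, such that for each fixed $n$ the site $t$ labeled $n$ satisfies
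\[
k^{1-H}(\tilde x_t-W_{k,N})=v_i(n+\vartheta_i^k)+B\Phi(t_i)+o_P(1).
\]
Exactly $k$ sites have $x_t<W_{k,N}$, and the perturbation moves every value by $O_P(k^{H-1})$. So the point $p_j$ defined above corresponds to rank $k+j$ in $\tilde x$, and
\begin{equation}\label{eq:pert}
k^{1-H}(\tilde D_{k+1},\dots,\tilde D_{k+r})=\Gamma(\vartheta^k+B\zeta)+o_P(1),\qquad\zeta_i:=\Phi(t_i)/v_i.
\end{equation}

Let $E_P$ be the event that $J\le P$ and $1/P\le|t_i|\le P$ for all $i$. Its probability tends to one as $P\to\infty$. On $E_P$, given the paths, $\zeta$ is a nondegenerate Gaussian vector in $\R^J$, because a Vandermonde matrix has full rank. The sum of the nontrivial Fourier coefficients of the image of $B\zeta$ in $\mathcal T$ therefore tends to zero as $B\to\infty$. So this image converges in total variation to Haar measure, and the distance is unchanged by adding $\vartheta^k$.

Now let $k\to\infty$ in \eqref{eq:pert}, then $B\to\infty$, and then $P\to\infty$. The limit law given $R$ is the image of Haar measure under $\Gamma$. By Lemmas \ref{lem:regular} and \ref{lem:torus}, this is the law in \eqref{eq:lattice}.
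\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Corollary \ref{cor:order}, and part (3) is Theorem \ref{thm:cox}. For part (4), Lemma \ref{lem:regular} and Theorem \ref{thm:lattice} leave only the moments to be treated.

One of the sites $0,\dots,k$ has height at least $W_{k,N}$, while $x_0\le W_{k-1,N}$. So some step jumps across the $k$th gap, and
\[
D_{k,N}\le\max_{0\le t<k}|\nabla x_t|.
\]
By \eqref{eq:grad} and Kolmogorov's criterion, $k^{1-H}D_{k,N}$ is bounded in every $L^p$. Hence all moments converge. In particular $k^{1-H}\E D_{k,N}$ tends to some constant $c'$ along every sequence in the edge regime. Summing over ranks between $k$ and $2k$, and comparing with \eqref{eq:mean}, gives $c'(2^H-1)/H=c_\alpha(2^H-1)$. Thus $c'=Hc_\alpha$.
\end{proof}

\end{document}
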